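\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ax}{\operatorname{ax}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\I}{\mathrm{I}}
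\allowdisplaybreaks

\begin{document}

\title{The exact order of the asymmetry operator:\\ curl, conformal flatness and a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capoferri and Vassiliev associated with curl on an oriented closed Riemannian 3-manifold a scalar pseudodifferential operator of order at most $-3$, the asymmetry operator. We determine its exact order for every metric. The only possibilities are $-3$, $-5$ and $-\infty$. The order drops below $-3$ precisely when the metric is locally conformally flat, and we compute the new principal symbol. The operator is smoothing precisely when, on a dense open set, the metric is locally a warped product of an interval with a surface of constant curvature. We also prove that the series of eigenvalues of the asymmetry operator always converges, and that its sum is the eta invariant plus an explicit integral involving the Cotton tensor. Finally, a metric which is nowhere such a warped product is determined by its asymmetry operator up to a constant factor.

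\medskip

{\bf 2020 MSC classes:} primary 58J50; secondary 35P20, 53C18, 58J28, 58J40.
\end{abstract}

\tableofcontents

\section{Main results}\label{sec:main}

Consider a smooth Riemannian 3-manifold $(M,g)$ which is closed, connected and oriented. The operator $\curl=*\dr$ is self-adjoint on coexact 1-forms. We write $P_\pm$ for its positive and negative spectral projections, extended by zero to all 1-forms.

The classical measure of the imbalance between the two halves of the spectrum is the eta invariant $\eta_{\curl}(0)$ of Atiyah, Patodi and Singer \cite{APS}. Capoferri and Vassiliev \cite{CV1} refined this number to an operator. Multiply the Schwartz kernel of $P_+-P_-$ by a smooth cut-off function of the distance, equal to one near zero. Identify the cotangent spaces at the two points by parallel transport along the shortest geodesic, and take the matrix trace. The result is the kernel $\mathfrak a(x,y)$ of a scalar operator $A$, the \emph{asymmetry operator}. The following facts about it are known.

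\begin{enumerate}[(i)]
\item $A$ is a self-adjoint classical pseudodifferential operator with real kernel. It is of order $-3$, with principal symbol \cite[Theorem~1.4]{CV1}
\begin{equation}\label{sigma}
\sigma(x,\xi):=-\frac{1}{2\|\xi\|^5}\,E^{\alpha\beta\gamma}\,\nabla_\alpha\Ric_\beta{}^\mu\,\xi_\gamma\xi_\mu\,,
\end{equation}
where $E$ is the Riemannian volume form.
\item The kernel $\mathfrak a$ is bounded. Its mean values over geodesic spheres shrinking to $x$ converge to a continuous function $\psi(x)$ \cite[Theorem~1.6]{CV1}.
\item The regularised trace $\int_M\psi$ equals $\eta_{\curl}(0)$ \cite[Theorem~2.1]{CV2}.
\end{enumerate}

The construction was adapted to the Dirac operator in \cite{CCD}. The first six Weyl coefficients of curl, which describe its spectral function on the diagonal, were studied in \cite{BCV}.

Statement (i) bounds the order of $A$ from above. It leaves the order undetermined when \eqref{sigma} vanishes, and the subprincipal symbol was left open in \cite[Section~6.3]{CV1}. Statements (ii) and (iii) recover the eta invariant from the kernel of $A$, but do not relate it to the eigenvalues of $A$. We settle these matters for all metrics on 3-manifolds.

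\medskip

The Schouten tensor and the Cotton--York tensor are
\[
\Sch:=\Ric-\tfrac14\Sc\,g,\qquad C_{\gamma\mu}:=E^{\alpha\beta}{}_\gamma\,\nabla_\alpha\Sch_{\beta\mu}\,.
\]
The tensor $C$ is symmetric and trace-free, and
$\sigma=-\frac12\|\xi\|^{-5}C^{\gamma\mu}\xi_\gamma\xi_\mu$. The condition $C=0$ says that $\nabla\Sch$ is totally symmetric. It holds if and only if $g$ is locally conformally flat \cite[Chapter~7]{Lee}. Define three polynomials in $\xi$ by
\begin{equation}\label{invariants}
\begin{aligned}
I_1&:=E^{\alpha\beta\gamma}\,\xi_\alpha\,\Sch_\beta{}^\kappa\,\xi_\kappa\,\nabla_\gamma\Sch^{\mu\nu}\,\xi_\mu\xi_\nu\,,\\
I_2&:=E^{\alpha\beta\gamma}\,\xi_\alpha\,\Sch_\beta{}^\kappa\,\xi_\kappa\,\nabla_\gamma\Sch_\mu{}^\mu\,,\\
I_3&:=E^{\alpha\beta\gamma}\,\xi_\alpha\,\Sch_{\beta\mu}\,\nabla_\gamma\Sch^{\mu\nu}\,\xi_\nu\,.
\end{aligned}
\end{equation}

\begin{definition}
A point of $M$ is \emph{rotational} if in some neighbourhood of it the metric has the form $\dr t^2+f(t)^2g_0$, where $f>0$ and $g_0$ is a two-dimensional metric of constant curvature.
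\end{definition}

Such warped products are conformally flat. Our first main result reads as follows.

\begin{theorem}\label{thm:order}
Exactly one of the following three cases occurs.
\begin{enumerate}[(a)]
\item The metric is not locally conformally flat. Then $A$ has exact order $-3$ and $A_\prin=\sigma$.
\item The metric is locally conformally flat, and the rotational points are not dense in $M$. Then $A$ has exact order $-5$ and
\begin{equation}\label{symbol5}
A_\prin(x,\xi)=-\frac{7I_1+(23I_2-14I_3)\,\|\xi\|^2}{24\,\|\xi\|^9}\,.
\end{equation}
\item The rotational points are dense in $M$. Then the kernel of $A$ is infinitely smooth.
\end{enumerate}
In cases (a) and (b) the subprincipal symbol of $A$ is zero.
\end{theorem}

In particular, an asymmetry operator of order less than $-5$ is automatically smoothing.

\begin{remark}
All three cases occur. At a rotational point $\Sch$ has a repeated eigenvalue, whereas a conformal change can prescribe $\Sch$ at a point arbitrarily. So every locally flat conformal class contains metrics of type (b). Case (c) includes all metrics of constant curvature. It does not force $A=0$, since a lens space can have nonzero eta invariant.

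In (c) one cannot require all points to be rotational. For example, change a flat torus conformally on a sequence of disjoint balls shrinking to a point, radially in each ball.
\end{remark}

Let $\nu_1,\nu_2,\dots$ be the nonzero eigenvalues of $A$, listed with multiplicity in order of non-increasing modulus, and followed by zeros if there are finitely many. Our second main result is a trace formula which holds whether or not $A$ is of trace class. Integrals over the unit cosphere bundle $S^*M$ are taken with respect to the Riemannian measure, the fibres having area $4\pi$.

\begin{theorem}\label{thm:trace}
\phantom{.}
\begin{enumerate}[(a)]
\item In case (a) of Theorem~\ref{thm:order} the sequence $j|\nu_j|$ has a finite positive limit. In case (b) the same is true of $j^{5/3}|\nu_j|$. Thus $A$ is of trace class if and only if $g$ is locally conformally flat.
\item For every metric the series of eigenvalues converges, and
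\begin{equation}\label{traceformula}
\sum_{j=1}^\infty\nu_j=\eta_{\curl}(0)+\frac1{24\pi^3}\int_{S^*M}\sigma\ln|\sigma|\,,
\end{equation}
where $\sigma$ is given by \eqref{sigma} and $0\ln0:=0$.
\end{enumerate}
\end{theorem}

The eigenvalues may depend on the cut-off, but their sum does not. The last term in \eqref{traceformula} is nonzero on every non-round Berger sphere, see Example~\ref{ex:berger}. The closest earlier result known to us is that of Kalton, Lord, Potapov and Sukochev \cite{KLPS}. It evaluates partial sums of eigenvalues of an operator of order $-\dim M$ up to a bounded error, whereas \eqref{traceformula} requires the constant term.

By construction, the metric and the orientation determine $A$. Our third main result goes in the opposite direction.

\begin{theorem}\label{thm:inverse}
Suppose that $g$ has no rotational points. Let $\widetilde A$ be the asymmetry operator of another metric $\widetilde g$ on $M$, with either orientation. If $A-\widetilde A$ is of order $-7$, then $\widetilde g$ is a constant multiple of $g$ and the two orientations agree.
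\end{theorem}

Theorem~\ref{thm:order}(c) shows that the hypothesis on $g$ cannot be dropped.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:symbol} expresses the full symbol of $A$ through off-diagonal heat coefficients. Section~\ref{sec:five} evaluates it down to degree $-5$. Section~\ref{sec:rigidity} finds the metrics for which these terms vanish and completes the proof of Theorem~\ref{thm:order}. Theorems~\ref{thm:trace} and~\ref{thm:inverse} are proved in Sections~\ref{sec:trace} and~\ref{sec:inverse}. Section~\ref{sec:higher} contains partial results in dimension $4k+3$. Appendix~\ref{sec:check} records an independent check of \eqref{symbol5}.

\subsection*{Notation}
\addcontentsline{toc}{subsection}{Notation}

Sign conventions are those of \cite{CV1}. The words ``of order $-m$'' mean of order at most $-m$.

\begin{center}
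\begin{tabular}{ll}
\hline
\textbf{Symbol}&\textbf{Description}\\
\hline
$\Delta$, $\boldsymbol\Delta$&Nonpositive Laplace--Beltrami operator and Hodge Laplacian\\
$\rho$&Riemannian density\\
$\|\cdot\|$, $|\cdot|$&Riemannian and Euclidean norms\\
$\partial$, $\dv$, $\partial^2$&Euclidean gradient, divergence and Laplacian\\
$[f]_n$&Term of degree $n$ in the Taylor series of $f$ at $x=0$\\
$\I$, $\widehat v$&Identity matrix, matrix of the map $w\mapsto v\times w$\\
$\ax U$&The vector $v$ such that $\widehat v=\frac12(U-U^T)$\\
$\dv U$&$\sum_i\partial_iU_i$, where $U_i$ is the $i$-th column of the matrix $U$\\
\hline
\end{tabular}
\end{center}

\section{The symbol of the asymmetry operator}\label{sec:symbol}

The starting point is the identity \cite[Section~5]{CV1}
\begin{equation}\label{sign}
P_+-P_-=\curl\,(-\boldsymbol\Delta)^{-1/2}.
\end{equation}

\subsection{Parity}

A scalar operator $Q$ with left symbol $q\sim q_s+q_{s-1}+\dots$ has subprincipal symbol \cite[Section~3]{CV1}
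\begin{equation}\label{sub}
Q_\sub=q_{s-1}+\frac i2\frac{\partial^2q_s}{\partial x^\gamma\partial\xi_\gamma}+\frac i2\frac{\partial\ln\rho}{\partial x^\gamma}\frac{\partial q_s}{\partial\xi_\gamma}\,.
\end{equation}
If $Q$ is self-adjoint, then $Q_\prin$ and $Q_\sub$ are real.

\begin{lemma}\label{lem:parity}
Suppose that $A$ is of integer order $-m$ on an open set. Then on this set $A_\prin$ is a polynomial in $\xi$ divided by an odd power of $\|\xi\|$. If $m$ is even, then $A_\prin=0$. If $m$ is odd, then $A_\sub=0$.
\end{lemma}

\begin{proof}
The operator $-\boldsymbol\Delta$ is differential, with principal symbol $\|\xi\|^2\I$. By Seeley's construction \cite{Seeley}, each homogeneous component of the symbol of $(-\boldsymbol\Delta)^{-1/2}$ is a polynomial in $\xi$ divided by an odd power of $\|\xi\|$. This form is preserved by differentiation in $x$ and $\xi$ and by multiplication by polynomials in $\xi$. By \eqref{sign}, it is inherited by $A_\prin$ and $A_\sub$. A function of this form which is homogeneous of even degree is odd in $\xi$.

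Since the kernel of $A$ is real, both $A_\prin$ and $A_\sub$ satisfy $\overline{q(x,\xi)}=q(x,-\xi)$. They are also real, and therefore even in $\xi$. So whichever of them has even degree vanishes.
\end{proof}

\subsection{A formula for the full symbol}

We compute \eqref{sign} from the heat kernel. On the diagonal this is a standard approach to the eta invariant, see \cite{BF}. Here we need it away from the diagonal.

Fix $y\in M$ and positively oriented normal coordinates $x$ centred at $y$. Let $e_1,e_2,e_3$ be the orthonormal frame obtained from the coordinate basis at $y$ by radial parallel transport. Vectors, 1-forms and curvature tensors will be represented by their components in this frame, so the matrix trace defining $A$ becomes the ordinary trace. Put $r:=|x|$ and $N:=\widehat x$. We will often use the identities
\begin{equation}\label{algebra}
\widehat v\,\widehat w=wv^T-(v\cdot w)\I,\qquad \tr(\widehat v\,U)=-2v\cdot\ax U.
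\end{equation}

Let $\theta$ be the matrix whose $i$-th column represents $\partial/\partial x^i$, so that $(g_{ij})=\theta^T\theta$. Write the connection as $\nabla_i=\partial_i+\widehat{\omega_i}$. Let $\omega$ be the matrix with columns $\omega_i$, and put $W:=\omega\theta^{-1}$.

By \cite[Theorems~2.26 and~2.30]{BGV} and the Weitzenb\"ock formula, the kernel of $e^{t\boldsymbol\Delta}$ at $(x,y)$ has the expansion
\begin{equation}\label{heat}
K_t\sim\Gamma_t\,\rho^{-1/2}\sum_{j=0}^\infty t^jV_j\,,\qquad\Gamma_t:=(4\pi t)^{-3/2}e^{-r^2/4t}.
\end{equation}
For every $l$, sufficiently long partial sums approximate $K_t$ up to $O(t^l)$ in $C^l$ near $x=0$. The matrices $V_j$ are the smooth solutions of
\begin{equation}\label{transport}
V_0=\I,\qquad(x\cdot\partial+j)V_j=\mathcal LV_{j-1}\,,
\end{equation}
where
\begin{equation}\label{L}
\mathcal L:=(\partial_i+\widehat{\omega_i})\,g^{il}\,(\partial_l+\widehat{\omega_l})+\rho^{1/2}\Delta(\rho^{-1/2})-\Ric.
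\end{equation}
Put $v_j:=\ax V_j$ and
\begin{equation}\label{bj}
b_j:=\rho^{-1/2}\Bigl\{x\cdot v_{j+1}-2\sum_ae_a(v_j^a)+\sum_av_j^a\,e_a(\ln\rho)+\tr(WV_j)-\tr W\tr V_j\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:full}
For $m\ge1$ put
\begin{equation}\label{full}
a_{-m}(y,\xi):=\frac1{\sqrt\pi}\sum_{2j+n+1=m}\int_0^\infty t^{j-1/2}e^{-t|\xi|^2}\bigl(e^{t\partial^2}[b_j]_n\bigr)(-2it\xi)\,\dr t\,,
\end{equation}
where $e^{t\partial^2}$ acts on polynomials by its terminating power series. The operator $A$ is of order $-m$ on an open set if and only if $a_{-1},\dots,a_{-m+1}$ vanish over this set. In that case $A_\prin=a_{-m}$ there.
\end{proposition}

\begin{proof}
The exponential map provides a tubular neighbourhood of the diagonal. Hence the Fourier transform in $x$ of $\mathfrak a(\exp_yx,y)$ is a classical symbol with the same order and leading term as $A$, see \cite[Section~18.2]{Hor}. We show that its homogeneous components are \eqref{full}.

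By \eqref{sign} and the spectral theorem,
\[
P_+-P_-=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\curl e^{t\boldsymbol\Delta}\,\dr t
\]
in the strong sense. The integral over $t\ge1$ is smoothing, because curl annihilates harmonic forms. For a matrix function $U$ we have
\[
\curl U=\sum_a\widehat{e_a}\bigl(e_a(U)+\widehat{W_a}U\bigr),\qquad\sum_a\widehat{e_a}\widehat{W_a}=W-(\tr W)\I.
\]
The Riemannian gradient of $\Gamma_t$ is $-x\Gamma_t/2t$. Formulae \eqref{algebra} and \eqref{heat} therefore give
\[
\tr\curl K_t\sim\Gamma_t\sum_{j=0}^\infty t^jb_j\,.
\]
There is no term with $t^{-1}$, since $v_0=0$.

The integrals $\int_0^1t^{j-1/2}\Gamma_t\,\dr t$ converge in $L^1(\mathbb R^3)$. Their derivatives of order $l$ are $O(r^{-2-l})$ at the origin and decay rapidly at infinity. So for any $l$, and for $L$ large enough, the kernel of $A$ differs near $x=0$ by a $C^l$ function from
\[
\frac1{\sqrt\pi}\sum_{j,n\le L}[b_j]_n\int_0^1t^{j-1/2}\Gamma_t\,\dr t\,.
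\]
For a polynomial $f$, the Fourier transform of $f\Gamma_t$ is $e^{-t|\xi|^2}(e^{t\partial^2}f)(-2it\xi)$. Extending the integration in $t$ to $(0,\infty)$ changes the transform by a function which decays rapidly as $|\xi|\to\infty$. The term with indices $j,n$ is then homogeneous of degree $-(2j+n+1)$.
\end{proof}

\section{The symbol down to degree $-5$}\label{sec:five}

\subsection{General metrics}

Put $J:=\tr\Sch$ and $G:=\Sch-J\I$. In dimension three
\[
\Ric=\Sch+J\I,\qquad\operatorname{Riem}(X,Y)Z=\bigl(G(X\times Y)\bigr)\times Z.
\]
Write $B:=[G]_0$, $H:=[G]_1$ and $\tau:=\partial J(0)$. The Jacobi operator $\operatorname{Riem}(\,\cdot\,,x)x$ equals $NGN$, so the usual expansions in normal coordinates read
\begin{equation}\label{expansions}
\begin{aligned}
\theta&=\I-\tfrac16NBN-\tfrac1{12}NHN+O(r^4),\\
(g^{ij})&=\I+\tfrac13NBN+\tfrac16NHN+O(r^4),\\
\ln\rho&=-\tfrac16x\cdot[\Ric]_0x-\tfrac1{12}x\cdot[\Ric]_1x+O(r^4).
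\end{aligned}
\end{equation}
Contract the structure equation $\partial_i\omega_j-\partial_j\omega_i+\omega_i\times\omega_j=G(\theta_i\times\theta_j)$ with $x^i$. Since $\omega x=0$ and $\theta x=x$, we get
\begin{equation}\label{phi}
\phi:=(x\cdot\partial+1)\omega=GN\theta.
\end{equation}
Consequently,
\[
W=\sum_{n=0}^3\frac{[G]_nN}{n+2}+\frac1{24}BN^2BN+\frac1{40}BN^2HN+\frac1{45}HN^2BN+O(r^5).
\]
The product of a symmetric matrix with $N$ is trace-free, and transposition gives $\tr(HN^2BN)=-\tr(BN^2HN)$. Hence
\begin{equation}\label{trW}
\tr W=\tfrac1{360}\tr(BN^2HN)+O(r^5).
\end{equation}

The matrix $\phi$ represents the vector-valued 1-form $Y\mapsto G(X\times Y)$, where $X$ is the gradient of $r^2/2$. Since $\curl X=0$, the covariant divergence of this form is $\sum_a(\nabla_{e_a}G)(x\times e_a)$. In coordinates,
\begin{equation}\label{divergence}
\partial_i(g^{ij}\phi_j)+g^{ij}(\partial_i\ln\rho)\,\phi_j+g^{ij}\omega_i\times\phi_j=Cx-x\times(\theta^{-1})^T\partial J.
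\end{equation}
The antisymmetric part of \eqref{transport} for $j=1$ is
\begin{equation}\label{v1}
(x\cdot\partial+1)v_1=\partial_i(g^{ij}\omega_j).
\end{equation}
The terms of degrees zero and one in \eqref{divergence} and \eqref{v1}, together with \eqref{phi}, give
\begin{equation}\label{v1low}
v_1=\tfrac16\bigl(C(0)x-x\times\tau\bigr)+O(r^2).
\end{equation}
Thus $b_0=\frac16x\cdot C(0)x+O(r^3)$ and $[b_1]_0=-2\dv[v_1]_1=0$. Formula \eqref{full} now yields
\begin{equation}\label{low}
a_{-1}=a_{-2}=0,\qquad a_{-3}=-\tfrac12|\xi|^{-5}\,\xi\cdot C\xi,
\end{equation}
in agreement with \eqref{sigma}.

\subsection{Conformally flat metrics}

Assume that $C=0$ near $y$. Then $T:=\nabla\Sch(0)$ is totally symmetric and its trace is $\tau$. In the next lemma the polynomials \eqref{invariants} are formed at the point $y$ and evaluated at $\xi=x$.

\begin{lemma}\label{lem:b}
We have
\[
[b_0]_4=-\tfrac1{360}\bigl(I_1+3r^2(2I_2-I_3)\bigr),\qquad[b_1]_2=\tfrac1{15}(2I_2-I_3),\qquad[b_2]_0=0.
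\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Taylor coefficients.}
By \eqref{expansions}, $\rho^{1/2}\Delta(\rho^{-1/2})=\frac23J+O(r^2)$. Formulae \eqref{transport} and \eqref{v1low} give
\begin{equation}\label{V1}
[V_1]_0=-\Sch(0)-\tfrac13J(0)\I,\qquad
V:=[V_1]_1=-\tfrac12[\Sch]_1-\tfrac16(\tau\cdot x)\I-\tfrac16\widehat{x\times\tau}.
\end{equation}
The expression in braces in \eqref{bj} is $O(r^3)$ for $j=0$ and $O(r)$ for $j=1$. So the factor $\rho^{-1/2}=1+O(r^2)$ does not affect the required coefficients. The quadratic term of $\theta^{-1}$ does not contribute to $[\sum_ae_a(v_1^a)]_2$ either, because it is symmetric and the Jacobian matrix of $[v_1]_1$ is antisymmetric. Hence
\begin{align}
[b_0]_4&=x\cdot[v_1]_3-\tfrac1{180}\tr(BN^2HN),\label{b0}\\
[b_1]_2&=x\cdot[v_2]_1-2\dv[v_1]_3+[v_1]_1\cdot[\partial\ln\rho]_1+\tfrac12\tr(BNV)+\tfrac13\tr(HN[V_1]_0),\label{b1}\\
[b_2]_0&=-2\dv[v_2]_1=-\partial^2(x\cdot[v_2]_1).\label{b2}
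\end{align}

Next take the terms of degree three in \eqref{divergence} and \eqref{v1}. Using $[\phi]_4=5[\omega]_4$ and $5\omega-\phi=\frac32BN+\frac23HN+O(r^3)$, we obtain
\begin{equation}\label{v13}
\begin{split}
20[v_1]_3+x\times\partial[J]_3={}&-\tfrac16N^2BN\tau+\tfrac14\dv(BN^2HN)+\tfrac29\dv(HN^2BN)\\
&-HN[\partial\ln\rho]_1-BN[\partial\ln\rho]_2-\tfrac16\sum_i(BN)_i\times(HN)_i\,.
\end{split}
\end{equation}
The field $x\times\partial[J]_3$ is orthogonal to $x$ and divergence-free. So it contributes neither to $x\cdot[v_1]_3$ nor to $\dv[v_1]_3$.

Finally, the linear part of \eqref{transport} for $j=2$ is
\begin{equation}\label{V2}
3[V_2]_1=\partial^2[V_1]_3+\partial_i\bigl([g^{ij}]_2\,\partial_jV\bigr)+\sum_i\widehat{(BN)_i}\,\partial_iV+\bigl([V_1]_0V+2V[V_1]_0\bigr).
\end{equation}
The first term on the right contributes $\partial^2(x\cdot[v_1]_3)-2\dv[v_1]_3$ to $3x\cdot[v_2]_1$.

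\medskip

\textbf{Step 2: polarisation.}
By Step 1, the quantities \eqref{b0}--\eqref{b2} are universal bilinear expressions in the symmetric tensors $\Sch(0)$ and $T$. They are pseudoscalars: an orthogonal transformation applied to $x$, $\Sch(0)$ and $T$ multiplies them by its determinant. The same holds for $I_1,I_2,I_3$.

By linearity it suffices to take $T=k\otimes k\otimes k$ with $k\in\mathbb R^3$. If $\Sch(0)=\I$, all these expressions vanish, as one sees by reflecting in a plane containing $x$ and $k$. Complex trace-free symmetric matrices are spanned by the matrices $pp^T$ with $p\in\mathbb C^3$ and $p\cdot p=0$, the dot product being bilinear. So we may also take $\Sch(0)=pp^T$ with $p\cdot p=0$. Put
\[
u:=p\cdot x,\quad w:=k\cdot x,\quad s:=p\cdot k,\quad\kappa:=k\cdot k,\quad z:=x\times p,\quad D:=\det(x,p,k)=k\cdot z.
\]
Then
\begin{gather*}
B=pp^T,\qquad BN=-pz^T,\qquad H=w(kk^T-\kappa\I),\qquad\tau=\kappa k,\\
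[\partial\ln\rho]_1=-\tfrac13up,\qquad[\partial\ln\rho]_2=-\tfrac1{12}\bigl((3w^2+\kappa r^2)k+2\kappa wx\bigr),\\
I_1=Duw^2,\qquad I_2=Du\kappa,\qquad I_3=Dsw.
\end{gather*}
Since $\partial D=p\times k$ is orthogonal to $p$ and $k$, we have
\begin{equation}\label{laplacians}
\partial^2I_1=2I_2+4I_3,\qquad\partial^2I_l=0,\qquad\partial^2(r^2I_l)=14I_l\qquad(l=2,3).
\end{equation}
By the same polarisation argument, \eqref{laplacians} holds for all $\Sch(0)$ and $T$.

\medskip

\textbf{Step 3: the coefficient $[b_0]_4$.}
Write each of the six terms on the right of \eqref{v13} as $cF$, with $c$ a number. Using $N^2=xx^T-r^2\I$, we find the following values, in the order in which the terms appear.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|l|l|l}
c&F&x\cdot F&\dv F\\
\hline
-\frac16&\kappa D(r^2p-ux)&0&-3I_2\\
\frac14&D(w^2-\kappa r^2)p&I_1-r^2I_2&2I_3-2I_2\\
\frac29&D(sr^2-2uw)k+\kappa D(ux-r^2p)+\kappa uwz&r^2I_3-2I_1&2I_2\\
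\frac13&uw(Dk-\kappa z)&I_1&I_3\\
-\frac1{12}&D(3w^2+\kappa r^2)p&3I_1+r^2I_2&2I_2+6I_3\\
-\frac16&w(sr^2-uw)\,p\times k-\kappa uwz&r^2I_3-I_1&2I_3-I_2
\end{array}
\]
Summing and dividing by $20$ gives
\begin{equation}\label{v1values}
x\cdot[v_1]_3=\tfrac1{360}(I_1-6r^2I_2+r^2I_3),\qquad\dv[v_1]_3=\tfrac1{45}I_2\,.
\end{equation}
Also $\tr(BN^2HN)=I_1-r^2I_3$. Substitution into \eqref{b0} proves the first claim.

\medskip

\textbf{Step 4: the coefficients $[b_1]_2$ and $[b_2]_0$.}
Formula \eqref{V1} now reads $[V_1]_0=-B$ and
\[
V(x)=-\tfrac12wkk^T-\tfrac16\kappa w\I-\tfrac16\kappa\,\widehat{x\times k}.
\]
It follows that
\[
\tr(BNV)=-z\cdot Vp=\tfrac16I_2+\tfrac12I_3,\qquad
\tr(NBV)=p\cdot Vz=\tfrac16I_2-\tfrac12I_3\,.
\]
The last three of the four terms on the right of \eqref{V2} are $-\frac13uV(p)$, $-\widehat p\,V(z)$ and $-BV-2VB$. Apply the map $U\mapsto x\cdot\ax U=-\frac12\tr(NU)$ to all four terms. By \eqref{laplacians} and \eqref{v1values}, the results are
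\begin{align*}
\partial^2(x\cdot[v_1]_3)-2\dv[v_1]_3&=-\tfrac{49}{180}I_2+\tfrac1{20}I_3,\\
\tfrac1{18}\kappa u\,x\cdot(p\times k)&=\tfrac1{18}I_2,\\
\tfrac12\bigl(x\cdot V(z)p-u\tr V(z)\bigr)&=\tfrac5{12}I_2-\tfrac14I_3,\\
\tfrac12\tr(NBV)+\tr(BNV)&=\tfrac14I_2+\tfrac14I_3\,.
\end{align*}
Hence $x\cdot[v_2]_1=\frac3{20}I_2+\frac1{60}I_3$. This polynomial is harmonic, so $[b_2]_0=0$ by \eqref{b2}. Since $\tr(HNB)=I_3$, formula \eqref{b1} becomes
\[
[b_1]_2=\bigl(\tfrac3{20}I_2+\tfrac1{60}I_3\bigr)-\tfrac2{45}I_2-\tfrac1{18}I_2+\bigl(\tfrac1{12}I_2+\tfrac14I_3\bigr)-\tfrac13I_3=\tfrac1{15}(2I_2-I_3).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:five}
On any open set where $C=0$, the operator $A$ is of order $-5$, with principal symbol \eqref{symbol5}.
\end{proposition}

\begin{proof}
The order is at most $-4$ by \eqref{low}, and hence at most $-5$ by Lemma~\ref{lem:parity}. Lemma~\ref{lem:b} and \eqref{laplacians} show that $\partial^2[b_0]_4$ and $[b_1]_2$ are harmonic, with sum $\frac1{180}(7I_3-19I_2)$. Therefore
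\begin{align*}
a_{-5}&=\frac1{\sqrt\pi}\int_0^\infty e^{-t|\xi|^2}\Bigl(16\,t^{7/2}[b_0]_4(\xi)-4\,t^{5/2}\bigl(\partial^2[b_0]_4+[b_1]_2\bigr)(\xi)\Bigr)\dr t\\
&=-\frac{7\bigl(I_1+3|\xi|^2(2I_2-I_3)\bigr)}{24|\xi|^9}-\frac{7I_3-19I_2}{24|\xi|^7}\,,
\end{align*}
which is \eqref{symbol5}.
\end{proof}

\section{Metrics with smoothing asymmetry operator}\label{sec:rigidity}

We first solve the equation $a_{-5}=0$ at one point. The tool is the classical correspondence between trace-free symmetric tensors in three dimensions and binary forms. For a vector $\ell$ put
\[
T^\ell_{abc}:=\delta_{ab}\ell_c+\delta_{bc}\ell_a+\delta_{ca}\ell_b\,.
\]

\begin{lemma}\label{lem:algebra}
Let $\Sch$ and $T$ be real totally symmetric tensors on $\mathbb R^3$ of ranks two and three. Form $I_1,I_2,I_3$ with $T$ in place of $\nabla\Sch$, and suppose that
\begin{equation}\label{vanishing}
7I_1+(23I_2-14I_3)|\xi|^2=0\qquad\text{for all }\xi.
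\end{equation}
\begin{enumerate}[(a)]
\item If $\Sch$ has three distinct eigenvalues, then $T=0$.
\item If $\Sch=\lambda\I+\mu nn^T$ with $|n|=1$ and $\mu\ne0$, then $T=bT^n+c\,n\otimes n\otimes n$ for some $b,c\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T=T^\ell$ we have $I_1=|\xi|^2L$, $I_2=5L$ and $I_3=L$, where $L:=\det(\xi,\Sch\xi,\ell)$. The left-hand side of \eqref{vanishing} is then
\begin{equation}\label{puretrace}
108\,|\xi|^2\det(\xi,\Sch\xi,\ell).
\end{equation}

For general $T$, choose axes in which $\Sch=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. The polynomial identity \eqref{vanishing} holds for complex $\xi$. So $I_1$ vanishes on the curve
\[
\xi(\zeta):=\bigl(1-\zeta^2,\ i(1+\zeta^2),\ 2\zeta\bigr),\qquad\zeta\in\mathbb C,
\]
which satisfies $\xi\cdot\xi=0$ and $\xi\times\xi'=2i\xi$. A homogeneous polynomial vanishes on this curve if and only if it is divisible by $\xi\cdot\xi$. Put $\Psi(\zeta):=T(\xi,\xi,\xi)$ and
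\[
\Phi(\zeta):=\xi\cdot\Sch\xi=(\lambda_1-\lambda_2)(1+\zeta^4)+(4\lambda_3-2\lambda_1-2\lambda_2)\zeta^2.
\]
By the Binet--Cauchy identity,
\begin{equation}\label{wronskian}
0=2iI_1=(\xi\times\xi')\cdot\bigl(\Sch\xi\times T(\xi,\xi,\cdot)\bigr)=\tfrac13\Phi\Psi'-\tfrac12\Phi'\Psi.
\end{equation}

(a) As a quadratic in $\zeta^2$, the polynomial $\Phi$ has nonzero roots and discriminant $16(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)\ne0$. So $\Phi$ has four simple roots. By \eqref{wronskian}, $\Psi^2$ is a constant multiple of $\Phi^3$. Comparing multiplicities gives $\Psi=0$. Thus $T(\xi,\xi,\xi)$ is divisible by $\xi\cdot\xi$, that is, $T=T^\ell$ for some $\ell$. By \eqref{puretrace},
\[
(\lambda_3-\lambda_2)\ell_1\xi_2\xi_3+(\lambda_1-\lambda_3)\ell_2\xi_3\xi_1+(\lambda_2-\lambda_1)\ell_3\xi_1\xi_2=0
\]
for all $\xi$, whence $\ell=0$.

(b) Take $n$ as the third basis vector. Then $\Phi=4\mu\zeta^2$, and \eqref{wronskian} gives $\Psi=c(2\zeta)^3=c(n\cdot\xi)^3$. Hence $T=T^\ell+c\,n\otimes n\otimes n$. This decomposition is unique, so $c$ and $\ell$ are real. The second summand contributes nothing to $I_1,I_2,I_3$. By \eqref{puretrace}, $\mu(n\cdot\xi)\det(\xi,n,\ell)=0$ for all $\xi$, so $\ell$ is a multiple of $n$.
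\end{proof}

\begin{proposition}\label{prop:rigidity}
If $a_{-3}$ and $a_{-5}$ vanish over an open set $\mathcal U$, then the rotational points are dense in $\mathcal U$.
\end{proposition}

\begin{proof}
We have $C=0$ on $\mathcal U$. By Proposition~\ref{prop:five}, Lemma~\ref{lem:algebra} applies at each point of $\mathcal U$ with $T=\nabla\Sch$.

On the open set where $\Sch$ has three distinct eigenvalues we get $\nabla\Sch=0$. Its unit eigenvectors then form local parallel frames. So the metric is flat there and $\Sch=0$, which means that this set is empty.

Let $\mathcal U'\subset\mathcal U$ be the open set where $\Sch$ is not a multiple of $g$. Near a point of $\mathcal U'$ we can write $\Sch=\lambda g+\mu\,n\otimes n$ with smooth $\lambda$, $\mu\ne0$ and unit $n$. For any vector $Z$ and for $X,Y\perp n$,
\begin{gather*}
(\nabla_Z\Sch)(X,Y)=Z(\lambda)\,g(X,Y),\qquad(\nabla_Z\Sch)(n,n)=Z(\lambda+\mu),\\
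(\nabla_Z\Sch)(n,X)=\mu\,g(\nabla_Zn,X).
\end{gather*}
Comparison with Lemma~\ref{lem:algebra}(b) gives
\[
\dr\lambda=b\,n,\qquad\dr\mu=(2b+c)\,n,\qquad\nabla n=\frac b\mu\,(g-n\otimes n).
\]
Since $\nabla n$ is symmetric, locally $n=\dr t$. The functions $\lambda$ and $\mu$ depend only on $t$, and so does $b=\lambda'(t)$.

The last step is the classical integration of such a Hessian equation. The flow of $n$ puts the metric in the form $\dr t^2+g_t$ with $\partial_tg_t=2(b/\mu)g_t$. Hence $g_t=f(t)^2g_0$ with $f'/f=b/\mu$. The plane $n^\perp$ has sectional curvature $2\lambda$. By the Gauss equation, $g_t$ has curvature $2\lambda+(b/\mu)^2$, which is constant for each $t$. So every point of $\mathcal U'$ is rotational.

On the interior of $\mathcal U\setminus\mathcal U'$ the sectional curvature is locally constant, by Schur's lemma. Polar coordinates centred at a nearby point show that these points are rotational too. The union of this interior with $\mathcal U'$ is dense in $\mathcal U$.
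\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The order and principal symbol in case (a) follow from \eqref{low}. In case (b) they follow from Propositions~\ref{prop:five} and~\ref{prop:rigidity}. In both cases $A_\sub=0$ by Lemma~\ref{lem:parity}.

Let $y$ be a rotational point. The local isometries of $g_0$ give a group $\mathrm O(2)$ of local isometries of $g$ fixing $y$. In normal coordinates it acts linearly, fixing an axis. Every $x$ lies in a plane through this axis, and so is fixed by an orientation-reversing isometry. The functions $b_j$ are determined by the metric near $y$ and change sign with the orientation. Hence $b_j=0$ near $x=0$ for all $j$, and $a_{-m}(y,\cdot)=0$ for all $m$.

Each $a_{-m}$ is continuous in $y$. In case (c) it therefore vanishes everywhere, and $A$ is smoothing by Proposition~\ref{prop:full}.
\end{proof}

\section{The eigenvalues of the asymmetry operator}\label{sec:trace}

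\subsection{A trace formula at the critical order}

In this subsection $M$ is a connected closed Riemannian manifold of any dimension $d\ge2$. All operators are scalar and classical. Let $(\mu_k,f_k)$ be an orthonormal eigensystem of $-\Delta$.

We use two known results. The local Weyl law, see \cite{CdV}, states that for $R$ of order zero
\begin{equation}\label{localweyl}
\lim_{h\to0^+}h^d\sum_{h^2\mu_k\le1}\langle f_k,Rf_k\rangle=\frac1{(2\pi)^d}\int_{\|\xi\|\le1}R_\prin\,\dr x\,\dr\xi\,.
\end{equation}
The theorem of Birman and Solomyak \cite{BS}, see also \cite{Ponge}, concerns a self-adjoint $Q$ of order $-m<0$, not necessarily elliptic. Its eigenvalues, ordered by non-increasing modulus, satisfy
\begin{equation}\label{birman}
\lim_{j\to\infty}j\,|\nu_j|^{d/m}=\frac1{d(2\pi)^d}\int_{S^*M}|Q_\prin|^{d/m}.
\end{equation}

\begin{proposition}\label{prop:trace}
Let $Q$ be self-adjoint of order $-d$, with eigenvalues $\nu_j$ and principal symbol $q$. If $\int_{S^*M}q=0$, then
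\begin{equation}\label{critical}
\lim_{h\to0^+}\Bigl(\sum_{|\nu_j|>h^d}\nu_j-\Tr\bigl(Qe^{h^2\Delta}\bigr)\Bigr)=\frac1{d(2\pi)^d}\int_{S^*M}q\ln|q|\,.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $(\nu_j,\varphi_j)$ is a complete orthonormal eigensystem of $Q$, including its kernel. On the half-plane of points $(u,v)$ with $v\ge0$ define
\[
\mathfrak m_h:=h^d\sum_{j,k}|\langle\varphi_j,f_k\rangle|^2\,\delta_{(h^{-d}\nu_j,\;h\sqrt{\mu_k})}\,,\qquad F(u,v):=u\bigl(\mathbf 1_{|u|>1}-e^{-v^2}\bigr).
\]
The expression under the limit in \eqref{critical} equals $\int F\,\dr\mathfrak m_h$, all sums being absolutely convergent. Let $\mathfrak m$ be the image of $(2\pi)^{-d}\dr x\,\dr\xi$ under the map $(x,\xi)\mapsto(q(x,\xi),\|\xi\|)$. We will show that $\int F\,\dr\mathfrak m_h\to\int F\,\dr\mathfrak m$.

\medskip

\textbf{Step 1: intermediate frequencies.}
Let $\chi\in C_c^\infty(0,\infty)$ be nonnegative and let $n,l\ge0$ be integers. Apply \eqref{localweyl} to $R=Q^n(-\Delta)^{nd/2}$, and sum by parts against the function $v^{l-nd}\chi(v)$. This gives
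\[
\int u^nv^l\chi(v)\,\dr\mathfrak m_h\to\int u^nv^l\chi(v)\,\dr\mathfrak m.
\]
The measure $\chi\mathfrak m$ has compact support, so it is determined by its moments. Hence $\chi\mathfrak m_h\to\chi\mathfrak m$ weakly.

The function $F$ is continuous outside the lines $|u|=1$, which are $\mathfrak m$-null by the homogeneity of $q$. Moreover $|F|\le|u|$, and the second moments of $\chi\mathfrak m_h$ are bounded. Therefore
\begin{equation}\label{middle}
\int F\chi\,\dr\mathfrak m_h\to\int F\chi\,\dr\mathfrak m.
\end{equation}

\textbf{Step 2: low and high frequencies.}
The operator $Q(1-\Delta)^{d/2}$ is bounded, so
\[
\sum_j|\langle\varphi_j,f_k\rangle|^2=1,\qquad\sum_j\nu_j^2\,|\langle\varphi_j,f_k\rangle|^2=\|Qf_k\|_{L^2}^2\le c\,(1+\mu_k)^{-d}.
\]
Put $v_k:=h\sqrt{\mu_k}$. For fixed $k$ with $\mu_k>0$, the mean values of $u^2$ and $|u|$ with these weights are at most $cv_k^{-2d}$ and $cv_k^{-d}$. We also have
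\[
|F|\le1+|u|v^2\qquad\text{and}\qquad|F|\le u^2+|u|e^{-v^2}.
\]
For $0<h<\delta<1$, Weyl's law for the $\mu_k$ now gives
\begin{align*}
\int_{v\le\delta}|F|\,\dr\mathfrak m_h&\le h^d+h^d\sum_{0<v_k\le\delta}\bigl(1+cv_k^{2-d}\bigr)\le c'\delta^2,\\
\int_{v\ge1/\delta}|F|\,\dr\mathfrak m_h&\le c\,h^d\sum_{v_k\ge1/\delta}v_k^{-2d}\le c'\delta^d,
\end{align*}
with constants independent of $h$ and $\delta$. The same bounds hold for $\mathfrak m$, on whose support $|u|\le cv^{-d}$. In \eqref{middle} choose $\chi\le1$ equal to one on $[\delta,1/\delta]$, and then let $\delta\to0$. This proves the required convergence.

\medskip

\textbf{Step 3: the limit.}
In polar coordinates,
\[
\int F\,\dr\mathfrak m=\frac1{(2\pi)^d}\int_{S^*M}\int_0^\infty q\,\bigl(\mathbf 1_{v^d<|q|}-e^{-v^2}\bigr)\frac{\dr v}v=\frac1{(2\pi)^d}\int_{S^*M}q\Bigl(\frac{\ln|q|}d+c_0\Bigr),
\]
where $c_0:=\int_0^\infty(\mathbf 1_{v<1}-e^{-v^2})\,\dr v/v$ is finite. The term with $c_0$ vanishes by hypothesis.
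\end{proof}

\subsection{Application to the asymmetry operator}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Part (a) follows from Theorem~\ref{thm:order} and \eqref{birman}.

For part (b), let $p_t$ be the scalar heat kernel. As $t\to0^+$, the function $p_t(x,\cdot)$ differs by $o(1)$ in $L^1$ from the radial Gaussian $\Gamma_t$ on a small ball centred at $x$. By fact (ii) of Section~\ref{sec:main}, the integral of $\mathfrak a(x,\cdot)\,p_t(x,\cdot)$ over $M$ is uniformly bounded and tends to $\psi(x)$. Dominated convergence and fact (iii) give
\[
\lim_{t\to0^+}\Tr(Ae^{t\Delta})=\eta_{\curl}(0).
\]
Since $C$ is trace-free, $\sigma$ integrates to zero over each cosphere. Proposition~\ref{prop:trace} shows that $\sum_{|\nu_j|>\epsilon}\nu_j$ tends to the right-hand side of \eqref{traceformula} as $\epsilon\to0^+$.

If $A$ has finite rank, we are done. Otherwise, given $n$, let $n'$ be the number of eigenvalues of modulus greater than $|\nu_n|$. Then $n'\to\infty$ as $n\to\infty$, and
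\[
\Bigl|\sum_{j\le n}\nu_j-\sum_{|\nu_j|>|\nu_n|}\nu_j\Bigr|\le n|\nu_n|-n'|\nu_{n'+1}|.
\]
The right-hand side tends to zero by \eqref{birman} with $m=d=3$.
\end{proof}

\begin{example}\label{ex:berger}
Consider the Berger sphere with parameter $a>0$, oriented as in \cite[Appendices~C and~D]{CV1}. Its volume is $2\pi^2a$, and $\eta_{\curl}(0)=\frac23(a^2-1)^2$. The unit field $n$ along the Hopf fibres satisfies
\[
\nabla_\alpha n_\beta=aE_{\alpha\beta\gamma}n^\gamma,\qquad\Ric=(4-2a^2)g+4(a^2-1)\,n\otimes n.
\]
Hence $C=4a(a^2-1)(3n\otimes n-g)$. Integration by parts gives
\[
\int_0^1(3s^2-1)\ln|3s^2-1|\,\dr s=\frac23\Bigl(1-\frac{\ln(2+\sqrt3)}{\sqrt3}\Bigr)>0.
\]
Formula \eqref{traceformula} therefore becomes
\[
\sum_{j=1}^\infty\nu_j=\frac23(a^2-1)^2-\frac49\,a^2(a^2-1)\Bigl(1-\frac{\ln(2+\sqrt3)}{\sqrt3}\Bigr).
\]
For $a\ne1$ the sum of the eigenvalues differs from the regularised trace.
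\end{example}

\section{Recovering the metric}\label{sec:inverse}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $\mathcal U$ be any nonempty open set. By Propositions~\ref{prop:five} and~\ref{prop:rigidity}, $A$ has exact order $-m$ on $\mathcal U$, with $m=3$ or $m=5$. Shrink $\mathcal U$ so that $A_\prin$ is not identically zero on any fibre. The symbols of $A$ and $\widetilde A$ agree in all degrees down to $-m-1$.

Fix $x\in\mathcal U$. By Lemma~\ref{lem:parity},
\[
A_\prin=\frac{q(\xi)}{\|\xi\|_g^{\,l}}=\frac{\widetilde q(\xi)}{\|\xi\|_{\widetilde g}^{\,l}}
\]
for some odd $l$ and nonzero polynomials $q,\widetilde q$. Hence $q^2(\|\xi\|^2_{\widetilde g})^l=\widetilde q^{\,2}(\|\xi\|_g^2)^l$. Both quadratic forms are irreducible, and $\|\xi\|_g^2$ divides the right-hand side an odd number of times. By unique factorisation the two forms are proportional. So $\widetilde g$ is conformal to $g$ on $\mathcal U$.

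By Lemma~\ref{lem:parity} again, the subprincipal symbols of $A$ and $\widetilde A$ vanish, each being computed with its own density. Subtracting the two instances of \eqref{sub} gives
\[
\frac{\partial\ln(\widetilde\rho/\rho)}{\partial x^\gamma}\,\frac{\partial A_\prin}{\partial\xi_\gamma}=0.
\]
Suppose that the covector $\dr\ln(\widetilde\rho/\rho)$ is nonzero at $x$. Then $A_\prin(x,\cdot)$ is constant on every line parallel to it which misses the origin. Since $A_\prin(x,\cdot)$ tends to zero at infinity, it vanishes identically, a contradiction.

We have shown that $\widetilde g=(\widetilde\rho/\rho)^{2/3}g$ and $\dr(\widetilde\rho/\rho)=0$ on a dense set. By continuity and connectedness, $\widetilde g$ is a constant multiple of $g$. Constant rescaling preserves $P_\pm$, whereas reversing the orientation interchanges them. The nonzero principal symbols agree, so the orientations agree.
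\end{proof}

\section{Higher dimensions}\label{sec:higher}

In dimension $d=4k+3$ the operator $\curl=*\dr$ is self-adjoint on real coexact $(2k+1)$-forms, and $A$ is defined in the same way, see \cite[Section~8]{CV1}. Formula \eqref{sign} and Lemma~\ref{lem:parity} remain valid. So the exact order of $A$ is odd or $-\infty$, and the subprincipal symbol is zero. The argument of Section~\ref{sec:inverse} also carries over. If $A$ is not smoothing on any nonempty open set, then its full symbol determines the orientation, and the metric up to a constant factor.

The drop in order for conformally flat metrics takes the following form.

\begin{proposition}\label{prop:higher}
If $d=4k+3$ and $g$ is locally conformally flat, then $A$ is of order $-5(d-1)/2$.
\end{proposition}

\begin{proof}
Near a given point write $g=e^{2\varphi}|\dr x|^2$. After a M\"obius transformation, the point is $x=0$ and $\varphi(0)=0$, $\partial\varphi(0)=0$.

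Consider the component of degree $-m$ of the left symbol of $A$, at $x=0$ and on $|\xi|=1$. By Seeley's construction and the Taylor expansion of parallel transport, it is a universal polynomial in $\xi$ and in the derivatives of $\varphi$ of order at least two. Scaling the coordinates shows that each monomial contains $m$ derivatives in total. The polynomial is a pseudoscalar under $\mathrm O(d)$. By Weyl's first fundamental theorem \cite{Weyl}, it is a linear combination of complete contractions, each containing one antisymmetric symbol $\varepsilon$ of rank $d$.

Take a nonzero contraction. The derivatives of $\varphi$ are symmetric tensors, so $\varepsilon$ takes at most one index from each of them. It also takes at most one copy of $\xi$. Let $n_2$ be the number of Hessians joined to $\varepsilon$, let $n_3$ be the number of higher derivatives joined to $\varepsilon$, and let $n_0$ be the number of remaining derivative factors. Then $n_2+n_3\ge d-1$.

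The product of $\varepsilon$ and the $n_2$ Hessians is antisymmetric in the free indices of these Hessians. So no two of these indices are contracted with each other, with the same tensor, or both with $\xi$. Hence $n_2\le n_3+n_0+1$. It follows that $2n_3+n_0\ge d-2$. Since $d$ is odd, $n_3+n_0\ge(d-1)/2$. Therefore
\[
m\ge2n_2+3n_3+2n_0\ge2(d-1)+\tfrac12(d-1).
\]
The successive principal symbols of degree greater than $-5(d-1)/2$ thus vanish at every point.
\end{proof}

For $d=3$ this bound is attained, by Theorem~\ref{thm:order}. For $d\ge7$ we have not proved that it is attained, and we have not classified the metrics for which $A$ is smoothing.

\appendix

\section{An independent check of formula \eqref{symbol5}}\label{sec:check}

We record the outcome of a second calculation, which does not use the heat kernel. The proofs above do not depend on it.

In the notation of Step 2 of the proof of Lemma~\ref{lem:b}, take $g=e^{2\varphi}|\dr x|^2$ with $\varphi=-\frac12u^2-\frac16w^3$. Retain the terms bilinear in $pp^T$ and $k\otimes k\otimes k$. If $\curl_0$ denotes Euclidean curl, then $\curl=e^{-\varphi}\curl_0$, and at the level of symbols
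\[
P_+-P_-=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}(\curl_0-i\lambda e^\varphi)^{-1}e^\varphi\,\dr\lambda\,.
\]
The Neumann series expands the kernel at $(x,0)$ into terms $\Sigma_n$ containing $n$ derivatives of $\varphi$. Parallel transport of covectors from $x$ to $0$ is $e^{-\varphi}$ times a rotation $\I+O_2+O_3+\dots$, graded in the same way, with
\[
\ax O_2=\tfrac12u\,x\times p,\qquad\ax O_3=\tfrac16w^2\,x\times k,\qquad x\cdot\ax O_5=-\tfrac1{720}r^2I_1\,.
\]
Four terms contribute to $a_{-5}$. On $|\xi|=1$ their Fourier transforms have the following coefficients.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|rrr}
&I_1&I_2&I_3\\
\hline
\tr\Sigma_5&-\frac{21}8&-\frac58&\frac54\\
\tr(O_2\Sigma_3)&\frac{35}4&-\frac54&-\frac52\\
\tr(O_3\Sigma_2)&-\frac{35}6&\frac56&\frac53\\
\tr(O_5\Sigma_0)&-\frac7{12}&\frac1{12}&\frac16\\
\hline
\text{Sum}&-\frac7{24}&-\frac{23}{24}&\frac{14}{24}
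\end{array}
\]
The last row agrees with \eqref{symbol5}.

\end{document}
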